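# The Gaussian Channel with Noisy Feedback: A Vanishing Capacity Gap with Order-Optimal Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals communicate for $N$ rounds over independent additive white Gaussian noise channels, one in each direction, under average power constraints. We determine the least error probability attainable at a capacity gap of $\gamma$ dB, up to absolute constant factors in the exponent. For all positive forward and feedback signal-to-noise ratios $P$ and $\tilde P$, and all small $\gamma$ down to order $(\ln N)^2/N$, it equals

$$\exp\left(-\Theta\left(\frac{N\tilde P\ln(1+1/P)}{\ln(1/\gamma)}\right)\right).$$

For gaps down to $\mathrm{polylog}(N)/N$, this is attained with $O(\ln N\ln\ln N)$ scalar operations per round. The error floor and the residual gap of the modulo Schalkwijk-Kailath scheme can therefore both be removed, however noisy the feedback. In particular, the reliability function vanishes at capacity like $1/\ln\frac{1}{C-R}$, against $(C-R)^2$ without feedback. The results are asymptotic, and the constants are large.

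## I. Introduction

With noiseless feedback, the Schalkwijk-Kailath (S-K) scheme [3] comes within $O(1/N)$ dB of the capacity of the Gaussian channel in $N$ rounds, at any fixed error probability. Linear schemes of this kind achieve no positive rate once the feedback is noisy [4]. Ben-Yishai and Shayevitz [1] recovered much of the benefit by inserting a modulo operation. Their main theorem bounds the capacity gap at error probability $p_e$ by an S-K term plus three penalties, one of which is

$$\frac{N-1}{N}\left[1+\frac{P}{\lambda\tilde P}\right]_{\rm dB},\qquad \lambda=3\left[Q^{-1}\left(\frac{p_e}{4N}\right)\right]^{-2}.\tag{1}$$

This is small for practical parameters when the feedback link is much the stronger one. For fixed channels, however, it grows with $N/p_e$, and the theorem ceases to apply once $\lambda\tilde P\le1$.

The journal version [2] adds lattice and concatenated constructions, whose error exponents exceed the sphere-packing bound over a range of rates when the feedback is strong enough. Kim, Lapidoth and Weissman [5] bounded the exponent for a single bit, and [6] treats a fixed number of messages. The positive-rate upper bound in [5] assumes an almost-sure limit on the feedback energy, and does not vanish at capacity. Positive rates with rate-limited but noiseless feedback are studied in [7], and recent designs [8], [9] optimize short blocks. Without feedback, an error probability of $1/N$ already costs a gap of order at least $N^{-1/2}$, and the exponent vanishes quadratically at capacity [10], [11]. We know of no earlier result for noisy feedback that passes this $N^{-1/2}$ barrier, or that gives the order of the exponent near capacity.

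We ask for the best trade-off between gap, error probability and delay in the model of [1], and whether it can be reached at low complexity. Our answer rests on four observations.

1. An average power constraint permits a rare, very loud retransmission [12], [5], [7]. A mistake by the receiver is then harmless if the transmitter notices it. The receiver can expose its mistakes by echoing its decisions in coded form, as in [7], [13]. We use a tree code [14] for this.
2. A decision must be checked while there is still time to retransmit. A gap of $\gamma$ requires decisions at about $\ln(1/\gamma)$ time scales before the deadline, and each scale needs its own share of the feedback energy.
3. The S-K scheme loses almost nothing if each output is fed back with high precision. This is affordable on a small fraction of the symbols. A short polar code [15] leaves only a small fraction of its bits undecided. These can be compressed, in the spirit of Ooi and Wornell [16], and delivered by S-K. For a different use of feedback with polar codes, see [17].
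4. The fluctuations behind the $N^{-1/2}$ barrier can be absorbed by adjusting the power, at a second-order cost. Feedback-driven adaptation was used to improve second-order rates in [18].

Our scheme thus has two layers. An inner scheme delivers geometrically shrinking packets with a polynomially small error probability. An outer protocol checks them over the feedback channel and retransmits when a check fails. A converse shows that no scheme does better, apart from an absolute constant in the exponent.

Section II fixes the model and Section III collects the tools. Section IV describes the scheme, Section V states the result, and Section VI proves it. Sections VII and VIII address implementation and the questions left open.

## II. Setup

The model is that of [1], with rates in nats and unit noise variances. Terminal A holds a message $W$, uniform over $M$ values. The forward and feedback channels are

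$$Y_n=X_n+Z_n,\qquad \tilde Y_n=\tilde X_n+\tilde Z_n,\qquad n=1,\dots,N,$$

where all noises are independent $\mathcal N(0,1)$ variables. Terminal A chooses $X_n$ from $(W,\tilde Y^{n-1})$. Terminal B chooses $\tilde X_n$ from $Y^n$ and decodes at time $N$. Both may use common randomness $V$. A *slot* is one use of one channel. The constraints are

$$\sum_{n=1}^N\mathbb E X_n^2\le NP,\qquad \sum_{n=1}^N\mathbb E\tilde X_n^2\le N\tilde P.$$

Unlike [1], we do not assume $\tilde P>P$.

The rate is $R=(\ln M)/N$, the capacity is $C=\frac12\ln(1+P)$, and the *capacity gap* is

$$\Gamma_{\rm dB}=10\log_{10}\frac{P}{e^{2R}-1}.$$

Differentiating in $R$ gives

$$\Gamma_{\rm dB}\ge C-R\quad(R\le C),\qquad \Gamma_{\rm dB}\le\frac{9(C-R)}{1-e^{-C}}\quad(C/2\le R\le C).\tag{2}$$

We write $p_e$ for the probability of a wrong decision, and put

$$\Lambda=\tilde P\ln(1+1/P),\qquad \ell=\lceil\ln^2N\rceil.$$

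Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ may depend on $P$ and $\tilde P$. *Absolute* constants do not. Throughout, $N$ is large and $\gamma$ is small in terms of $P,\tilde P$. A quantity is *negligible* if it decays faster than every power of $N$.

## III. Preliminaries

### A. Words

A *word* is a string of $\ell$ bits. Each bit is repeated $\ell$ times, with amplitude $\pm\sqrt P$ on the forward channel or $\pm\sqrt{\tilde P/2}$ on the feedback channel. A word takes $\ell^2$ slots, can hold any integer of size $O(N^3)$, and is misread with negligible probability.

### B. The S-K Scheme with Quantized Feedback

Quantized feedback in S-K schemes was studied in [19]. We need the following elementary version. Fix $\Theta\in[0,1]$ and $a>1$, and let $S=a^2-1$. Suppose both terminals learn $\bar Y_n$ with $|\bar Y_n-Y_n|\le N^{-2}$. Set

$$X_1=\sqrt S\,\Theta,\qquad X_{n+1}=aX_n-\frac Sa\bar Y_n,\qquad \hat\Theta=\sqrt S\sum_{n=1}^k a^{-n-1}\bar Y_n.\tag{3}$$

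**Lemma 1.** We have $\Theta-\hat\Theta=a^{-k}X_{k+1}/\sqrt S$ and $(\mathbb EX_n^2)^{1/2}\le\sqrt S+(a+1)N^{-2}$. If all $|Z_n|\le\ell$, then all $|X_n|\le\sqrt S+(a+1)(\ell+1)$.

*Proof.* The identity follows by unrolling (3). The recursion can also be written as

$$X_{n+1}=X_n/a-(S/a)(Z_n+\bar Y_n-Y_n).$$

Without the quantization error, the second moment stays at most $S$, because $S/a^2+S^2/a^2=S$. A disturbance bounded by $x$ contributes at most $(S/a)x/(1-1/a)=(a+1)x$. ∎

### C. Polarization

For a uniform bit $B$ with side information $Y$, let $\pi=\Pr(B=1|Y)$, and let $\zeta=2\mathbb E\sqrt{\pi(1-\pi)}$ be the Bhattacharyya parameter. The maximum a posteriori (MAP) guess of $B$ errs with probability at most $\zeta$, and

$$\zeta^2\ln2\le H(B|Y)\le\zeta\ln2.\tag{4}$$

Take $b=2^n$ independent copies of $(B,Y)$ and apply Arıkan's invertible transform to the bits, obtaining $U_1,\dots,U_b$. Let $\zeta_i$ be the parameter of $U_i$ given $(U^{i-1},Y^b)$. We use two known facts [15], [20].

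- The $b$ posteriors can be computed successively in $O(b\ln b)$ operations.
- For a uniform index $i$, the value $\zeta_i$ results from $n$ independent fair choices between two steps. These change the current parameter $\zeta$ to $\zeta^+$ or $\zeta^-$, where $\zeta^+=\zeta^2$ and $\zeta\sqrt{2-\zeta^2}\le\zeta^-\le2\zeta-\zeta^2$.

The next lemma follows the usual two-stage argument, as in [21].

**Lemma 2.** There is a power of two $b\le\ell^{c}$, with $c$ absolute, such that for every pair $(B,Y)$ all but $2b/\ell^5$ indices satisfy $\min\{\zeta_i,1-\zeta_i^2\}\le2^{-\ell}$.

*Proof.* Let $f(\zeta)=\sqrt{\zeta(1-\zeta)}$. The step relations give

$$f(\zeta^+)^2=\zeta(1+\zeta)f(\zeta)^2,\qquad f(\zeta^-)^2\le(2-\zeta)(1-\zeta^2)f(\zeta)^2.$$

The two factors sum to $2-\zeta^2(1-\zeta)$, and they are unequal at $\zeta=0$ and $\zeta=1$. The average of their square roots is therefore at most an absolute $\varrho<1$ on $[0,1]$.

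Let $n'=\lceil40\ln\ell\rceil$, and take an integer $c'$ with $\varrho^{c'}\le1/4$. After $c'n'$ steps we have $\mathbb Ef\le4^{-n'}/2$. Since $\min\{\zeta,1-\zeta^2\}\le4f^2$, one of $\zeta$ and $1-\zeta^2$ is then at most $4^{-n'}$, except with probability $2^{-n'}$.

Follow that quantity for $n'$ more steps. In each step, one choice takes its value $x$ to at most $x^2$, and the other to at most $2x$. With $s$ squarings, it ends at most $(2^{n'}4^{-n'})^{2^s}\le2^{-2^s}$. By Hoeffding's inequality, $s\ge n'/4$ except with probability $e^{-n'/8}\le\ell^{-5}$, and then $2^s\ge\ell$. Take $b=2^{(c'+1)n'}$. ∎

### D. A Gaussian Input from Bits

Let $m=\lceil3\log_2N\rceil$. Given independent uniform bits $B_1,\dots,B_m$ and an independent uniform $\omega\in(0,1)$, put

$$X=\sqrt P\,\Phi^{-1}\Big(\sum_{r=1}^m2^{-r}B_r+2^{-m}\omega\Big),\tag{5}$$

where $\Phi$ is the standard normal distribution function. Then $X\sim\mathcal N(0,P)$, and the bits place $X$ in one of $2^m$ equiprobable intervals.

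Clipping $X$ to $[-N,N]$ changes it negligibly in mean square. The clipped intervals have total length $2N$, so $\mathbb E\,\mathrm{Var}(X|B^m)=O(2^{-m}N^2)=O(1/N)$. Since $I(X;Y|B^m)\le\frac12\mathbb E\,\mathrm{Var}(X|B^m)$,

$$C-O(1/N)\le I(B^m;Y)\le C.\tag{6}$$

Given $Y$, the input $X$ is Gaussian. Hence the posterior of $B_r$ given $(Y,B^{r-1})$ takes $O(1)$ evaluations of $\Phi$ and $\Phi^{-1}$.

## IV. The Proposed Scheme

### A. Frames

Define

$$w=20\lceil C\rceil,\qquad \epsilon=1-2^{-1/w},\qquad \nu=\max\{1,\lfloor\log_2(1/C)\rfloor\},$$

$$t_j=N(1-\epsilon)^j,\qquad N_j=\epsilon t_{j-1}.$$

Note that $\epsilon\le0.035/\lceil C\rceil$. *Frame* $j$ consists of the rounds $n$ with $t_j<N+1-n\le t_{j-1}$. It has $N_j+O(1)$ rounds, and the remaining time halves every $w$ frames.

Let $K_0=18C/(1-e^{-C})$, and let $J$ be the least integer with $t_J\le\gamma N/K_0$. We use $J'=J+\nu w+1$ frames. Each has $\Omega(\gamma N)$ rounds, and $\epsilon J'\le2\ln(1/\gamma)$.

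The first forward slot of each frame is an *alarm slot*. The feedback slots of frame $j$, other than the first and last $\lceil\epsilon N_j\rceil$, are *test slots*. There are between $(1-3\epsilon)N_j$ and $N_j$ of them.

The message consists of packets $W_1,\dots,W_J$ of independent uniform bits. An *inner scheme* conveys them while ignoring the alarm and test slots. When run without interruption, it must satisfy the following.

- **(I1)** Packet $W_j$ carries at most $(1+\epsilon)CN_j$ nats.
- **(I2)** B forms an estimate $\hat W_j$ before the first test slot of frame $j+1$. With probability at least $1-N^{-4}$, all the estimates are correct.
- **(I3)** The expected forward energy is at most $(N-1)P$. The feedback energy never exceeds $N\tilde P/2$.

In both inner schemes below, A clips its inputs to $[-N,N]$.

### B. The Outer Protocol

Let $L=2c_1N\Lambda/\ln(1/\gamma)$, where $c_1$ is a small absolute constant. Choose a prime $q\in[e^{C+6},2e^{C+6}]$. View each packet as a vector over $\mathbb F_q$, with $\lfloor\log_2q\rfloor$ bits per coordinate.

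For $i-\nu w\le j<i$, fix Toeplitz matrices $\mathbf G_{ij}$ over $\mathbb F_q$, with one row per test slot of frame $i$. They are supplied by Lemma 3 below. The *echo* of a message in frame $i$ is

$$\alpha_i\Big(\sum_j\mathbf G_{ij}W_j \bmod q\Big),\qquad \alpha_i^2=\frac{1024\,(L/\nu+\sqrt{Lt_{i-1}})}{t_{i-1}},$$

where residues are taken in $\{0,\dots,q-1\}$. *Window* $j$ consists of the test slots of frames $j+1,\dots,j+\nu w$. It has at most $t_j$ slots. Put $d_j^2=128(L+\sqrt{Lt_j})$.

**(A) Terminal B ⇒ Terminal A.** In the test slots, send the echo of the estimates $\hat W_j$.

**(B) Terminal A.** At the end of window $j$, compute the squared distance between the received vector and the echo of the true message on that window. Reject if it exceeds the number of slots in the window plus $d_j^2/2$.

**(C) Terminal A ⇒ Terminal B.** Send $0$ in the alarm slots until the first rejection. If that occurs in window $j$, abandon the inner scheme and send $N$ in the alarm slot of frame $j+\nu w+1$. In the rest of that frame, send $W_j,\dots,W_J$ by uncoded pulse amplitude modulation (PAM) with spacing $N$. Then stay silent.

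By (I1), the retransmission puts $O(t_j)$ bits into $\Omega(t_j)$ slots. The constellation thus has $O(1)$ points, and step (C) uses energy $O(N^3)$.

**(D) Decoding.** At time $N$, B looks for the first alarm slot whose output exceeds $N/2$. If there is one, B reads the corresponding packets from the retransmission. For all other packets it outputs $\hat W_j$.

### C. A Polar Inner Scheme

Take $b$ from Lemma 2. A *block* is $b$ forward symbols generated by (5). For each level $r\le m$, apply the polar transform to the $b$ bits $B_r$, with side information $(Y,B^{r-1})$. This gives $mb$ transformed bits $U_u$, ordered level by level.

Let $H_u$ and $\zeta_u$ be the entropy and Bhattacharyya parameter of $U_u$, given the outputs of the block and all earlier transformed bits. Call $u$ *good* if $\zeta_u\le2^{-\ell}$, *frozen* if $1-\zeta_u^2\le2^{-\ell}$, and *undecided* otherwise. By Lemma 2, the set $\mathcal U$ of undecided indices satisfies

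$$|\mathcal U|\le2mb/\ell^5\le b/\ell^4.\tag{7}$$

**(A) Data.** The forward slots of frame $j\le J$ not needed for the alarm or for step (C) below carry as many whole blocks as fit. Call this number $T_j$. Their good and undecided bits form $W_j$. The frozen bits and the variables $\omega$ come from the common randomness.

**(B) Successive decoding.** From the start of frame $j+1$, B decodes the $T=T_j$ blocks in parallel, index by index. Frozen bits are known, and good bits are guessed by the MAP rule. Each undecided index triggers a session.

**(C) Session for index $u$.** Let $k=\lceil(TH_u+\ell^2)/C\rceil$.

1. **Terminal B ⇒ Terminal A.** For each block $i$, compute the posterior probability $\pi_i$ that $U_u=1$. Send $\bar\pi_i=(1+\lfloor(N-2)\pi_i\rfloor)/N$ as a word.
2. **Terminal A.** Arithmetic coding with the probabilities $\bar\pi_i$ splits $[0,1)$ into $2^T$ intervals, one for each value of the $T$ bits. Let $\Theta$ be the midpoint of the true interval, and $e^{-\beta}$ its length.
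3. **Terminal A ⇒ Terminal B.** Send $\bar\beta=\min\{\lceil\beta+\ell\rceil,\lfloor2kC\rfloor\}$ as a word. Then run $k$ steps of (3) with $a=e^{\bar\beta/k}$. After each step, B clips its output to $[-N,N]$, rounds it to a multiple of $N^{-2}$, and returns it as a word.
4. **Terminal B.** Read the $T$ bits from the interval containing $\hat\Theta$.

While a feedback word is in transit, the forward channel carries data of the next packet. The schedule is deterministic. An invalid word or estimate is replaced by an arbitrary valid one.

### D. A Random-Coding Inner Scheme

This alternative has exponential complexity but reaches smaller gaps. It combines the stop-feedback codes of [22] with power control.

Let $\bar C=C-K_1(\ln^2N)/N$ for a large constant $K_1$. Packet $j$ has $\lfloor N_j\bar C/\ln2\rfloor$ bits. Let $r_{j-1}$ be the number of non-alarm forward slots left when it starts, so that $r_0=N-J'$. Put

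$$\rho_j=t_{j-1}\bar C/r_{j-1},\qquad S_j=e^{2\rho_j}-1.$$

**(A) Terminal A ⇒ Terminal B.** The common randomness assigns each value of $W_j$ an independent i.i.d. $\mathcal N(0,S_j)$ sequence. Send the sequence of the true value.

**(B) Terminal B ⇒ Terminal A.** For each candidate sequence $x$, accumulate the information density

$$\sum_n\Big(\rho_j+\frac{Y_n^2}{2(1+S_j)}-\frac{(Y_n-x_n)^2}{2}\Big).$$

When a candidate exceeds $N_j\bar C+6\ln N$, adopt it and send a pulse of amplitude $\ln N$. Terminal A moves to the next packet on receiving more than $\frac12\ln N$.

Pulses are neither sent nor detected in test slots. If B has no estimate by the deadline in (I2), it guesses.

## V. Main Result

**Theorem 1.** There are absolute constants $0<c_1\le c_2$ and $\kappa$ with the following property. For all $P,\tilde P>0$ there are $K,\gamma_0,N_0>0$ such that, for $N\ge N_0$ and $\gamma\le\gamma_0$:

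(a) If $\gamma\ge K(\ln N)^2/N$, the outer protocol with the random-coding inner scheme has $\Gamma_{\rm dB}\le\gamma$ and

$$p_e\le\exp\left(-\frac{c_1N\Lambda}{\ln(1/\gamma)}\right).$$

(b) If $\gamma\ge(\ln N)^\kappa/N$, the same holds with the polar inner scheme. The terminals then perform $O(\ln N\ln\ln N)$ scalar operations per round, averaged over the $N$ rounds.

(c) If $\gamma\ge1/N$, every scheme with $\Gamma_{\rm dB}\le\gamma$ has

$$p_e\ge\exp\left(-\frac{c_2N\Lambda}{\ln(1/\gamma)}\right).$$

**Remark 1.** A scalar operation is a real arithmetic operation, a comparison, a rounding, or an evaluation of $\exp$, $\ln$, $\Phi$ or $\Phi^{-1}$. Quantities that depend only on $N,\gamma,P,\tilde P$ are fixed in advance.

**Remark 2.** At high forward SNR, $\Lambda\approx\tilde P/P$. The excess SNR that governs the penalty (1) thus also governs the optimal exponent, but it no longer limits the rate.

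**Remark 3.** Our schemes meet the feedback constraint in every realization, while (c) assumes it only in expectation. The two types of feedback constraint therefore give the same order near capacity.

Solving for $\gamma$ puts the result in the form used in [1].

**Corollary 1 (Capacity gap).** Let $\Gamma^*_{\rm dB}(p_e,N)$ be the least gap among schemes with error probability at most $p_e$. If $N\ge N_0$ and $\ln(1/p_e)\le c_1N\Lambda/\ln(1/\gamma_0)$, then

$$\Gamma^*_{\rm dB}(p_e,N)\le\max\left\{\frac{K\ln^2N}{N},\ \exp\left(-\frac{c_1N\Lambda}{\ln(1/p_e)}\right)\right\}.$$

Moreover, $\Gamma^*_{\rm dB}(p_e,N)\ge\exp(-c_2N\Lambda/\ln(1/p_e))$ whenever the right-hand side exceeds $1/N$.

In particular, a gap of $O((\ln N)^2/N)$ is compatible with $p_e=e^{-\Omega(N/\ln N)}$. At that error probability, the S-K term of [1] alone is of order $(\ln N)/N$.

Fixing $\gamma$ and using (2) gives the behavior of the error exponent.

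**Corollary 2 (Reliability near capacity).** Let $E(R)$ be the best error exponent at rate $R$. As $R\uparrow C$,

$$(c_1-o(1))\,\Lambda\ \le\ E(R)\ln\frac1{C-R}\ \le\ (c_2+o(1))\,\Lambda.$$

## VI. Proof of Main Result

In Subsections A–C we may assume $N_J\ge\ln^2N$, by taking $K$ and $\kappa$ large. We also have $\Omega(N/\ln N)\le L\le N$.

### A. The Outer Protocol

**Lemma 3.** Under (I1), the matrices $\mathbf G_{ij}$ can be chosen so that the following holds for every $j$. If two messages first differ in packet $j$, their echoes are at distance at least $d_j$ on window $j$.

*Proof.* Draw the Toeplitz matrices independently and uniformly. Such a matrix maps any fixed nonzero vector to a uniform vector.

Split window $j$ into parts $s=0,\dots,\nu-1$ of $w$ frames each. Part $s$ has $n_s\ge(1-3\epsilon)2^{-s-1}t_j$ slots. The difference of the two echoes on it, before scaling and modulo $q$, depends only on the differences in packets $j,\dots,j+(s+1)w-1$. For each fixed difference with nonzero $j$th packet, it is uniform on $\mathbb F_q^{n_s}$.

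By (I1), the number of nats in those packets is at most

$$(1+\epsilon)Ct_{j-1}(1-2^{-s-1})\le(1+8\epsilon)C(2^{s+1}-1)n_s\le(C+2)n_s.$$

The last step uses $8\epsilon C\le1$ when $s=0$, and $2^{s+1}C\le1$ when $s\ge1$. Since $\lfloor\log_2q\rfloor\ge C+2$, there are $O(e^{(C+3)n_s})$ possible differences over $\mathbb F_q$.

The number of integer vectors of length $n_s$ and squared norm at most $n_s$ is at most $(e\sum_{i\in\mathbb Z}e^{-i^2})^{n_s}\le e^{2n_s}$. Since $q\ge e^{C+6}$, the probability that some difference is mapped to the residue of such a vector is $O(e^{-n_s})$. This remains negligible after summing over $j$ and $s$. Fix matrices for which it never happens.

On part $s$ we have $t_{i-1}\le2^{-s}t_j$ and $n_s\ge2^{-s}t_j/8$. This part therefore contributes at least

$$n_s\min_i\alpha_i^2\ge128\big(L/\nu+\sqrt{L2^{-s}t_j}\big)$$

to the squared distance. The sum over $s$ is at least $d_j^2$. ∎

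**Lemma 4.** If the inner scheme satisfies (I1)–(I3), the combined scheme meets both power constraints and has $p_e\le e^{-L/2}$.

*Proof.* Consider the run in which A performs the tests but never raises an alarm. It agrees with the actual run up to the first alarm. In this run, the estimates are independent of the noise in the test slots.

We use the standard bounds [23] for $\tilde{\mathbf Z}\sim\mathcal N(0,I_n)$:

$$\Pr\big(\|\tilde{\mathbf Z}\|^2\ge n+2\sqrt{nL}+2L\big)\le e^{-L},\qquad \Pr\big(\|\tilde{\mathbf Z}\|^2\le n-2\sqrt{nL}\big)\le e^{-L}.$$

If all estimates are correct, the first bound shows that each test rejects with probability at most $e^{-L}$. An alarm thus has probability at most $N^{-4}+Je^{-L}$. Step (C) adds $O(1/N)$ to the expected forward energy, so the forward constraint holds by (I3).

Suppose instead that packet $j$ is the first wrong one. Let $\mathbf v$ be the difference of the echoes on window $j$, which has $n\le t_j$ slots. By Lemma 3, $\|\mathbf v\|\ge d_j$. Acceptance requires $\|\mathbf v+\tilde{\mathbf Z}\|^2\le n+\|\mathbf v\|^2/2$, and hence

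$$2\langle\mathbf v,\tilde{\mathbf Z}\rangle\le-\|\mathbf v\|^2/4\qquad\text{or}\qquad\|\tilde{\mathbf Z}\|^2\le n-\|\mathbf v\|^2/4.$$

Each event has probability at most $e^{-L}$. If test $j$ rejects, the first alarm concerns packet $j$ or an earlier one, so every wrong packet is retransmitted. Alarms and PAM symbols are read correctly when all $|Z_n|<N/2$. Therefore

$$p_e\le2e^{-L}+2Ne^{-N^2/8}\le e^{-L/2}.$$

Finally, the energy of the echo never exceeds

$$\sum_{i\le J'}N_i\alpha_i^2q^2\le\frac{2048\,q^2L\ln(1/\gamma)}{\nu}+O(\sqrt{LN}).\tag{8}$$

Here $q^2\le4e^{12}(1+P)$. Also $(1+P)/\nu\le4/\ln(1+1/P)$. For $P\ge1$ this follows from $\nu\ge1$. For $P<1$ it follows from $\nu\ge\frac12\log_2(1/C)$ and $1/C\ge1+1/P$.

A small absolute $c_1$ therefore makes the first term of (8) at most $N\tilde P/4$. The second term is $O(N/\sqrt{\ln(1/\gamma)})$, which is at most $N\tilde P/4$ for small $\gamma$. With (I3), the feedback constraint holds. ∎

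By (2) and the choice of $K_0$, the gap is at most $\gamma$ provided that

$$\ln M\ge C(N-t_J)-CN\gamma/K_0.\tag{9}$$

To prove (a) and (b), it remains to check (I1)–(I3) and (9) for each inner scheme. As in [1], we compare the actual system with a *coupled system* that has the same message, randomness and noises, but simpler dynamics.

### B. The Polar Inner Scheme

Since $b\le\ell^c$, a large absolute $\kappa$ ensures that $N_J\ge b\ell$ and $b\ln N=o(N\gamma)$.

*Timing.* A session lasts $O(T_j\ell^2+\ell^4)$ rounds. By (7), all sessions for packet $j$ together last $O(N_j/\ell^2+b)=o(N_j)$ rounds. They end before the first test slot of frame $j+1$.

*Rate.* The chain rule gives $\sum_u(\ln2-H_u)=bI(B^m;Y)$. By (4), $H_u$ is negligible on good indices, and $\ln2-H_u$ is negligible on frozen ones. By (6), the number of message nats in a block is therefore

$$bC+\sum_{u\in\mathcal U}H_u+O(b/N).$$

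With (7), this proves (I1).

The sessions for packet $j$ use $s_j=T_j\sum_{u\in\mathcal U}H_u/C+O(b)$ forward slots. Packet $j$ thus carries at least $C(bT_j+s_j)-O(b)$ nats. Moreover $bT_j+s_{j-1}\ge N_j-O(b)$, where $s_0=0$. Summing over $j$ gives

$$\ln M\ge C(N-t_J)-O(b\ln N),$$

which implies (9).

*Power of a session.* In the coupled system, words arrive without error, nothing is clipped, and B computes posteriors from the true earlier bits.

The quantized probability of either bit value is at least $1/N$, and at least $1-2/N$ times its posterior probability. Hence $\beta$ is a sum of $T$ independent terms in $[0,\ln N]$, and

$$\mathbb E\beta\le TH_u+3\le kC-\ell^2+3.$$

Using $e^x\le1+x+x^2$ on $[0,1]$, we obtain

$$\mathbb Ee^{s\beta}\le\exp\big(s(1+s\ln N)\mathbb E\beta\big),\qquad0\le s\le1/\ln N.\tag{10}$$

Take $s=2/k$. Since $\bar\beta\le\beta+\ell+1$,

$$\mathbb E(1+S)=\mathbb Ee^{2\bar\beta/k}\le\exp\Big(\frac2k\big(kC-\ell^2+\ell+4+2C\ln N\big)\Big)\le e^{2C}.$$

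Thus $\mathbb ES\le P$. The session's noise is independent of $(\Theta,\bar\beta)$, and $a\le e^{2C}$. By Lemma 1, each of its symbols has expected energy at most $P+O(N^{-2})$.

*Success of a session.* Taking $s=1/(2\ln N)$ in (10) gives

$$\Pr(\beta+\ell+1>2kC)\le\exp\big(-s(kC/2-\ell-1)\big),$$

which is negligible because $kC\ge\ell^2$. Outside this event, $\bar\beta\ge\beta+\ell$ and $S\ge1/N$. If also all $|Z_n|\le\ell$, Lemma 1 shows that the inputs are $O(\ell)$ and that

$$|\Theta-\hat\Theta|\le e^{-\beta-\ell}\,O(\ell\sqrt N)<e^{-\beta}/2.$$

The session then returns the true bits.

*Coupling.* By induction over the schedule, the two systems agree and all estimates are correct unless one of the following occurs:

- a word is misread;
- some $|Z_n|$ exceeds $\ell$, or some data symbol exceeds $N$ in magnitude;
- a good bit is misjudged in the coupled system;
- some session of the coupled system has $\beta+\ell+1>2kC$.

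Each has negligible probability, which proves (I2).

The coupled system is silent in the alarm slots, so its expected forward energy is at most $(N-2)P+O(1/N)$. The actual energy never exceeds $N^3$, so its expectation is larger by at most a negligible amount. Feedback words have power $\tilde P/2$. This proves (I3).

*Complexity.* Polar encoding and decoding take $O(m\ln b)=O(\ln N\ln\ln N)$ operations per symbol. Words, arithmetic coding, the recursion (3) and the tests take $O(N)$ operations in total. The echoes need $O(1)$ Toeplitz products per frame, which cost $O(N\ln N)$ in total by the fast Fourier transform. This proves (b).

### C. The Random-Coding Inner Scheme

Condition (I1) is immediate. Also $\ln M\ge C(N-t_J)-O(\ln^2N)$, which gives (9) once $K$ is large in terms of $K_1$. The feedback energy is at most $J\ln^2N$.

In the coupled system, the terminals stay synchronized and nothing is clipped. Packet $j$ ends when the true candidate crosses the threshold, except that its duration $\tau_j$ is forced to satisfy

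$$\tau_j=\epsilon r_{j-1}+\delta_j,\qquad|\delta_j|\le K_2\sqrt{N_j\ln N},$$

for a large constant $K_2$. Then $r_j/t_j=r_{j-1}/t_{j-1}-\delta_j/t_j$. Summing a geometric series and using $N_J\ge\ln^2N$ gives $r_j/t_j=1+o(1)$, uniformly in $j$.

Hence $\rho_j=C+o(1)$, and packet $j$ ends within $o(N_j)$ rounds of the boundary between frames $j$ and $j+1$. This is outside the test slots and before the deadline in (I2).

Condition on the past at the start of packet $j$. The increments of the true candidate are i.i.d., with mean $\rho_j$ and uniformly subexponential tails. The threshold divided by $\rho_j$ is $\epsilon r_{j-1}+O(\ln N)$. By Bernstein's inequality, for large $K_2$ the forcing is active with probability at most $N^{-6}$.

For a wrong candidate, the exponential of the information density is a nonnegative martingale of mean one. The maximal inequality and a union bound show that some wrong candidate crosses with probability at most $N^{-6}$. Pulse errors and clipping have negligible probability. The two systems therefore agree, with all estimates correct, except with probability $N^{-5}$. This proves (I2).

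Except with probability $O(N^{-6})$, the true information density at time $\tau_j$ is within $O(\ln N)$ of the threshold. Its second moment is $O(N^2)$, so the exceptional event contributes $o(1)$ to its mean. Wald's identity then gives $\mathbb E\delta_j=O(\ln N)$. It also shows that packet $j$ has expected energy $S_j\mathbb E\tau_j$.

Put $F_j=r_j(e^{2t_j\bar C/r_j}-1)$. As a function of $\delta_j$, the quantity $S_j\tau_j+F_j$ equals $F_{j-1}$ at zero. Its first derivative is $O(1)$ and its second derivative is $O(1/N_j)$. Taylor's formula gives

$$\mathbb E(S_j\tau_j+F_j)\le F_{j-1}+O(\ln N).$$

Averaging over the past and summing over $j$, the expected energy of the coupled system is at most

$$F_0+O(\ln^2N)\le NP-K_1\ln^2N+O(\ln^2N).$$

For large $N$, the implied constant does not depend on $K_1$. The actual system adds at most $N^3\cdot N^{-5}$. Thus (I3) holds for large $K_1$, which proves (a).

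### D. The Converse

We find a time scale at which the feedback has little energy. We then take two runs with different messages and similar feedback, and exchange their forward outputs. The exchange is a quantitative form of the cut-and-paste property of protocols [24]. The underlying factorization is also used in [5].

Any private randomness may be included in $V$. If $p_e>1/N$, then (c) holds trivially for large $N$, so assume $p_e\le1/N$. Put $D=N\gamma\ge1$. By (2), $\ln M\ge NC-D$. Fano's inequality gives $\ln M=O(N)$, and hence $H(W|V,Y^N)=O(1)$.

**Step 1: The message is still uncertain near the end.** Let $\phi$ and $\psi$ be the densities of $\mathcal N(0,1)$ and $\mathcal N(0,1+P)$. Define

$$\xi_n=\ln\frac{\phi(Z_n)}{p(Y_n|W,V,Y^{n-1})},\qquad\xi_n'=\ln\frac{p(Y_n|V,Y^{n-1})}{\psi(Y_n)}.$$

Their means are divergences, and so are nonnegative. We have

$$\ln\frac{p(Y_n|W,V,Y^{n-1})}{p(Y_n|V,Y^{n-1})}=C+\frac{Y_n^2}{2(1+P)}-\frac{Z_n^2}2-\xi_n-\xi_n'.\tag{11}$$

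Summing over $n$, taking expectations and using the power constraint gives, as in [25],

$$\sum_n\mathbb E(\xi_n+\xi_n')\le NC-I(W;Y^N|V)=O(D).\tag{12}$$

Fix $k\le N$ and put $\mathcal F=(V,Y^{N-k})$. Bold letters denote the last $k$ coordinates. Let $\sigma=(W,\tilde Y^N)$ be the view of Terminal A. Given $\mathcal F$, the pair $(\sigma,\mathbf Y)$ has density

$$f(\sigma,\mathbf y)=\prod_{n>N-k}\phi\big(y_n-x_n(\sigma)\big)\,\phi\big(\tilde y_n-\tilde x_n(\mathbf y)\big).\tag{13}$$

The reference measure is the conditional law of $(W,\tilde Y^{N-k})$, times Lebesgue measure on $(\tilde{\mathbf y},\mathbf y)$.

Let $\xi$ and $\xi'$ be the sums of $\xi_n$ and $\xi_n'$ over the last $k$ rounds. Then $\mathbb Ee^{-\xi'}=1$. Also $\mathbb Ee^{-\xi}=1$, as is seen from (13) by integrating over $\tilde{\mathbf y}$ first. Their negative parts thus have mean at most one, and (12) gives $\mathbb E|\xi|+\mathbb E|\xi'|=O(D)$.

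Let $\eta=\min\{C,1\}/8$. By convexity, the divergence of the law of $\mathbf Y$ from $\psi^{\otimes k}$ is at most $\mathbb E\xi'=O(D)$. The event

$$\big|\,\|\mathbf Y\|^2/(1+P)-k\,\big|>\eta k$$

has probability at most $2e^{-\Omega(k)}$ under $\psi^{\otimes k}$. By data processing, its actual probability is $O(D/k)$.

Write $\imath=-\ln\Pr(W|\mathcal F)$ for minus the log-posterior of the true message. By Bayes' rule, $\imath$ is at least the sum of (11) over the last $k$ rounds. Markov's and Chebyshev's inequalities now give a constant $K_3$ such that, for $k\ge K_3D$, the following hold together with probability at least $0.9$:

$$\text{decoding is correct},\qquad\imath\ge k(C-2\eta),\qquad\|\mathbf Y\|^2+\|\mathbf Z\|^2+\|\tilde{\mathbf Z}\|^2=O(k).\tag{14}$$

**Step 2: Quantizing the feedback.** Define

$$(\mu,\theta)=\begin{cases}(1,\ e^{C-4})&\text{if }C\ge4,\\(\lceil6/C\rceil,\ 1)&\text{if }C<4,\end{cases}$$

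and take $k=\mu k'$ for an integer $k'$. Index the feedback inputs backwards, writing $G_i=\tilde X_{N+1-i}$, and put

$$A_{k'}=\sum_{i\le k'}\mathbb E|G_i|,\qquad B_{k'}=\sum_{k'<i\le\mu k'}\mathbb EG_i^2.$$

Let $\mathcal S$ be the event that (14) holds and

$$\sum_{i\le k'}|G_i|\le5A_{k'},\qquad\sum_{k'<i\le k}G_i^2\le5B_{k'}.$$

Markov's inequality gives $\Pr(\mathcal S)\ge1/2$.

Let $h=5A_{k'}/(\theta k')$. The *cell* of a run is the vector $(G_i/h)_{i\le k'}$, rounded toward zero. If $A_{k'}=0$, there is just one cell. On $\mathcal S$, the cell is an integer vector of $\ell_1$ norm at most $\theta k'$. The number of such vectors is at most

$$\Big(e\sum_{i\in\mathbb Z}e^{-|i|/\theta}\Big)^{k'}\le(e^3\theta)^{k'}\le e^{k(C-4\eta)}.$$

Two runs in $\mathcal S$ with the same cell satisfy

$$\|\tilde{\mathbf X}-\tilde{\mathbf X}'\|^2\le\Delta_{k'}:=\frac{100A_{k'}^2}{\theta^2k'}+20B_{k'}.\tag{15}$$

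**Step 3: Exchanging outputs.** Draw two runs that are independent given $\mathcal F$, and mark the second by primes. Let $\mathcal A$ be the event that both lie in $\mathcal S$, they have the same cell, and $W\ne W'$.

By Cauchy-Schwarz, the first two conditions hold with probability at least $\frac14e^{-k(C-4\eta)}$. Given the first run, the event $W'=W$ has probability $e^{-\imath}$, which is at most $e^{-k(C-2\eta)}$ on $\mathcal S$. For large $K_3$ we conclude that

$$\Pr(\mathcal A)\ge\tfrac14e^{-k(C-4\eta)}-e^{-k(C-2\eta)}\ge e^{-kC}.$$

Now exchange $\mathbf y$ and $\mathbf y'$. This preserves the reference measure of the pair of runs. By (13),

$$f(\sigma,\mathbf y')f(\sigma',\mathbf y)=e^{-\Xi}f(\sigma,\mathbf y)f(\sigma',\mathbf y'),$$

where, in terms of the two original runs,

$$\Xi=\langle\mathbf x-\mathbf x',\mathbf y-\mathbf y'\rangle+\langle\tilde{\mathbf x}-\tilde{\mathbf x}',\tilde{\mathbf y}-\tilde{\mathbf y}'\rangle.$$

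On $\mathcal A$, (14) and (15) give $\Xi\le\frac32\Delta_{k'}+O(k)$. After the exchange, the first run has message $W$ but decodes to $W'\ne W$. Hence $p_e\ge e^{-\frac32\Delta_{k'}-O(k)}\Pr(\mathcal A)$, that is,

$$\ln(1/p_e)\le\tfrac32\Delta_{k'}+O(k')\qquad\text{for }K_3D\le k'\le N/\mu.\tag{16}$$

**Step 4: Choosing the scale.** Hardy's inequality states that $\sum_k\big(\frac1k\sum_{i\le k}x_i\big)^2\le4\sum_ix_i^2$ for nonnegative $x_i$. It yields

$$\sum_{k'}\frac{A_{k'}^2}{k'^2}\le4N\tilde P.$$

Exchanging the order of summation gives

$$\sum_{k'}\frac{B_{k'}}{k'}\le3(\ln\mu)N\tilde P.$$

Indeed, the left side vanishes for $\mu=1$, and otherwise each $\mathbb EG_i^2$ has weight at most $1+\ln\mu$. Therefore

$$\sum_{k'\le N/\mu}\frac{\Delta_{k'}}{k'}\le(400\theta^{-2}+60\ln\mu)N\tilde P\le c_3N\Lambda,$$

with $c_3$ absolute. For $C\ge4$, the last step uses $\theta^{-2}=e^8/(1+P)$ and $\ln(1+1/P)\ge1/(1+P)$. For $C<4$, it uses $\mu\le13(1+1/P)$ and $\ln(1+1/P)\ge e^{-8}$.

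For small $\gamma$, the sum of $1/k'$ over $K_3N\gamma\le k'\le N\sqrt\gamma$ is at least $\frac14\ln(1/\gamma)$. Some $k'$ in this range thus has $\Delta_{k'}\le4c_3N\Lambda/\ln(1/\gamma)$. For this $k'$, the last term of (16) is $O(N\sqrt\gamma)$, which is at most $N\Lambda/\ln(1/\gamma)$ for small $\gamma$. This proves (c) with $c_2=6c_3+1$. ∎

## VII. Notes on Implementation

Theorem 1 does not improve the numerical examples of [1], where $N$ is about $20$. We have not optimized the constants, and the value of $\kappa$ given by Lemma 2 is in the thousands.

The operation count treats real arithmetic as exact, as does [1]. The arithmetic coder and the recursion (3) use long registers. The index sets and the entropies $H_u$ are computed offline. The matrices of Lemma 3 are drawn once at random, and a draw fails with negligible probability.

The average form of the forward power constraint is essential. The retransmission has amplitude of order $N$, although it occurs with probability $O(N^{-4})$. If the forward energy is limited in every realization, even noiseless feedback does not remove the $N^{-1/2}$ term [26].

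## VIII. Discussion

Feedback noise forces neither an error floor nor a fixed loss in SNR. Its effect near capacity is to cap the error exponent, because a fixed amount of feedback energy must be shared among $\ln(1/\gamma)$ time scales.

Three questions remain open. First, we do not know whether the ratio $c_2/c_1$ can be reduced to one. The packing argument of Lemma 3 and the covering argument of the converse suggest a connection with high-dimensional sphere packing. Second, for gaps between $1/N$ and $K(\ln N)^2/N$ we prove only the converse. Third, our efficient scheme contains a short forward code and uses $O(\ln N\ln\ln N)$ operations per round. We do not know whether a recursion on a single scalar, like that of [1], can have a vanishing gap at a fixed feedback SNR.
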